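# Foremost Temporal Graph Realization: Fewer Labels per Edge and Faster Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of finding a temporal graph with a prescribed $n\times n$ matrix of earliest arrival times. Cauvi, Morawietz and Viennot solved it in $O(n^3\log n)$ time using up to $n$ labels per edge, and asked how far this number of labels can be lowered. We show that, with at most $n-k$ labels per edge, the problem is fixed-parameter tractable in $k$, is polynomial for $k=O(\log n)$, and is NP-complete for $k\ge n^\varepsilon$. In particular, it is NP-complete for $n/2$ labels per edge. Without a bound on the labels, we give a randomized algorithm running in $n^3/2^{\Omega(\sqrt{\log n})}$ time. We also prove that a truly subcubic algorithm exists if and only if one exists for a batched version of $\forall\exists$-Orthogonal Vectors. For non-strict paths, we obtain $O(n^2\log n)$ time and the optimal bound of $\binom n2$ labels.

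**Keywords:** temporal graph realization, foremost paths, gossip, parameterized complexity, fine-grained complexity

## 1 Introduction

The question of which matrices are distance matrices of graphs goes back to Hakimi and Yau [10]. Klobas, Mertzios, Molter and Spirakis [12] raised it for temporal graphs, whose edges are available only at given times, and proved NP-hardness for the durations of fastest paths in the periodic setting. Erlebach, Michail and Morawietz [9] showed that prescribing only the reachability relation is NP-hard as well. Cauvi, Morawietz and Viennot [7] then found that earliest arrival times are tractable. They studied the following problem.

> **Foremost-path TGR**
> **Input:** An $n\times n$ distance matrix $D$.
> **Question:** Is there a temporal graph in which, for all $x\ne w$, the earliest arrival time of a strict temporal path from $x$ to $w$ is $D_{xw}$?

Their main theorem [7, Theorem 1] solves it in $O(n^3\log n)$ time, with at most $n^2$ labels in total and at most $n$ on each edge. They obtain the same time and total number of labels for non-strict paths (NS-Foremost-path TGR). In contrast, they prove NP-hardness when each edge may carry only one label. Their first open question asks for the smallest number of labels per edge that still admits a polynomial algorithm, and specifically about $n/2$. We are not aware of later progress on this question or on the running times. We formalize the question as follows.

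> **Bounded Foremost-path TGR**
> **Input:** An $n\times n$ distance matrix $D$ and an integer $\ell\ge1$.
> **Question:** Does $D$ have a strict realization with at most $\ell$ labels on each edge?

**Our Results.**

1. In Section 3 we solve Bounded Foremost-path TGR with $\ell=n-k$ in $2^{O(k)}n^{O(1)}$ time whenever $n\ge100k^3$. This extends the tractability result of [7] to $\ell=n-O(\log n)$. We prove NP-completeness for every bound $1\le\ell\le n-n^\varepsilon$. This locates the onset of NP-hardness: the problem is not NP-hard for $\ell=n-n^{o(1)}$, unless all of NP can be solved in $2^{n^{o(1)}}$ time.
2. In Sections 4.1 and 4.2 we improve the time for Foremost-path TGR to $n^3/2^{\Omega(\sqrt{\log n})}$, using randomization. We show that lowering the exponent 3 is equivalent to doing so for Batched $\forall\exists$-OV. In particular, it would refute the $\forall\forall\exists$-OV hypothesis of Bringmann and Chaudhury [5].
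3. In Section 4.3 we solve NS-Foremost-path TGR deterministically in $O(n^2\log n)$ time, which is nearly linear in the input size. The realization has at most $\binom n2$ labels, which is optimal for every $n$.

Several fine-grained hypotheses, including the Exponential Time Hypothesis, have recently been reported to be false [3, 13]. We therefore state our hardness results as unconditional reductions. Section 5 lists what remains open.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$ and $a^+=\max(a,0)$. The notation $\widetilde O$ hides polylogarithmic factors. Matrix entries can be compared in constant time.

**Temporal graphs.** A temporal graph on $V=[n]$ gives each edge $vw$ of the complete graph a finite, possibly empty, set of positive integer *labels*. An edge with one of its labels is a *temporal edge*. A temporal path is *strict* if its labels increase, and *non-strict* if they do not decrease. Its arrival time is its last label. The *foremost matrix* contains the minimum arrival times, with $0$ on the diagonal and $\infty$ for unreachable pairs. A *distance matrix* has entries in $\mathbb N\cup\{\infty\}$ and has zeros exactly on the diagonal. A temporal graph *realizes* $D$ if its foremost matrix is $D$. Paths are strict except in Section 4.3.

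**Tokens.** We think of each vertex $x$ as the origin of a *token* $x$, which $w$ *learns* at time $D_{xw}$. Let
$$A_w(\tau)=\{x:D_{xw}<\tau\},\qquad B_w(\tau)=\{x:D_{xw}\le\tau\}.$$
A temporal edge $(vw,\tau)$ is *compatible* if $A_v(\tau)\subseteq B_w(\tau)$ and $A_w(\tau)\subseteq B_v(\tau)$.

A *demand* at $w$ is a pair $(x,w)$ with $0<D_{xw}<\infty$, and its *time* is $D_{xw}$. The temporal edge $(vw,\tau)$ *serves* this demand if it is compatible and $D_{xv}<\tau=D_{xw}$. We then also say that the edge $vw$ serves the demand, and that $v$ is a *server* for it.

The following characterization underlies the algorithm of [7].

**Lemma 1** ([7]). *A temporal graph realizes $D$ if and only if all its temporal edges are compatible and every demand is served by one of them.*

**Proof.** The foremost matrix is the unique distance matrix for which $B_w(\tau)$ always equals the union of $A_w(\tau)$ and the sets $A_v(\tau)$ of the neighbors $v$ of $w$ at time $\tau$. One inclusion is compatibility, and the other says that the demands are served. ∎

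## 3 Bounding the number of labels per edge

### 3.1 A fixed-parameter algorithm

By [7], the bound $\ell$ is no restriction when $\ell\ge n$. We thus let $k=n-\ell\ge1$.

**Theorem 1.** *Bounded Foremost-path TGR can be solved in $2^{O(k)}n^{O(1)}$ time if $n\ge100k^3$, and in $2^{k^{O(1)}}n^{O(1)}$ time in general. For a yes-instance, a realization is computed within the same time.*

If $n<100k^3$, we try all choices of one server per demand. From now on, assume that $n\ge100k^3$ and that every demand has a server. The plan is to show that the edges on which a real choice has to be made form a forest with very little branching.

#### Heavy edges

A label $\tau$ is *useful* for an edge $e$ if $(e,\tau)$ serves a demand. An edge is *heavy* if it has more than $\ell$ useful labels.

For $e=vw$, let $t_e(x)=\max(D_{xv},D_{xw})$. The edge $e$ serves at most one demand with token $x$, and it does so at time $t_e(x)$. By compatibility, every useful label $\tau$ of $e$ satisfies
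$$\min(D_{xv},D_{xw})<\tau\ \Longrightarrow\ t_e(x)\le\tau. \tag{1}$$

Let $e$ be heavy, with useful labels $\tau_1<\dots<\tau_p$, and put $\tau_0=0$ and $\tau_{p+1}=\infty$. The *blocks* of $e$ are the nonempty sets among $\{x:\tau_{i-1}<t_e(x)\le\tau_i\}$, $i\in[p+1]$. The first $p$ of these sets are nonempty, so
$$\sum_{\text{blocks }\beta}(|\beta|-1)\le n-p\le k-1. \tag{2}$$
Hence any $j$ blocks contain at most $j+k-1$ tokens. Moreover, at most $2(k-1)$ tokens lie in blocks of size at least two, and at most $\binom k2$ pairs of tokens share a block. By (1), both endpoints of $e$ lie in its first block.

**Lemma 2.** *Every vertex is incident with at most $k$ heavy edges.*

**Proof.** Let $cu_1,\dots,cu_m$ be heavy, where $u_m$ maximizes $D_{u_ic}$. For $e=cu_m$, we have $D_{u_ic}\le D_{u_mc}\le\tau_1<\tau_2$ for all $i$. By (1), the tokens $c,u_1,\dots,u_m$ lie in the first two blocks of $e$. Thus $m+1\le k+1$. ∎

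**Lemma 3.** *Every cycle of heavy edges has length less than $12k^2$.*

**Proof.** For each heavy edge $e$, fix a bijection $\rho_e:V\to[n]$ that ranks the tokens by nondecreasing $t_e$. We first show that heavy edges $e,f$ with a common endpoint $v$ satisfy
$$\sum_x(\rho_e(x)-\rho_f(x)-1)^+\le2k^2. \tag{3}$$

The difference $\rho_e(x)-\rho_f(x)$ is at most the number of tokens $y$ with $\rho_e(y)<\rho_e(x)$ and $\rho_f(y)>\rho_f(x)$. Consider such a pair. If $D_{xv}<D_{yv}$, then by (1) no useful label of $e$ lies in $[t_e(y),t_e(x))$, so $x$ and $y$ share a block of $e$. Symmetrically, if $D_{yv}<D_{xv}$, they share a block of $f$. These two cases account for at most $2\binom k2$ pairs in total.

For the remaining pairs, partition the tokens into classes according to the value $D_{xv}$, and let $m_x$ be the size of the class of $x$. On a class with value $\sigma$, the function $t_e$ is at least $\sigma$. By (1), it is at most every useful label greater than $\sigma$. Thus a class meets at most two blocks of $e$. By (2), the class sizes $m$ satisfy $m\le k+1$ and $\sum(m-2)^+\le k-1$. Each $x$ has at most $1+(m_x-2)^+$ other tokens in its class, and $\sum_x(m_x-2)^+\le(k+1)(k-1)$. This proves (3).

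Now take a path of heavy edges $e_{-h},\dots,e_h$. Associate each of its $2h+2$ vertices $x$ with the incident edge $e_j$ of smallest $|j|$. Each value $|j|\in\{0,\dots,h\}$ occurs twice. Since $x$ lies in the first block of $e_j$, we have $\rho_{e_j}(x)\le k$. We telescope from $e_0$ to $e_j$, sum over $x$, and apply (3) to the $2h$ pairs of consecutive edges. As the ranks under $\rho_{e_0}$ are distinct, this gives
$$(h+1)(2h+3)\le\sum_x\rho_{e_0}(x)\le2(h+1)k+h(h+1)+4hk^2.$$
Hence $h+3\le 2k+4k^2\le6k^2$. So no path has $12k^2-3$ heavy edges, and the lemma follows. ∎

#### The core

An edge that is not heavy can receive all its useful labels. Let $X_0$ be the set of demands that are served only by heavy edges. Using maximum flow, *assign* as many demands of $X_0$ as possible to edges serving them, with at most $\ell$ demands per edge.

As in the Dulmage–Mendelsohn decomposition [8], we follow alternating paths from the unassigned demands. That is, we let $X\subseteq X_0$ and the edge set $F$ be the smallest sets such that:

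- $X$ contains all unassigned demands of $X_0$,
- $F$ contains every edge that serves a demand of $X$, and
- $X$ contains every demand assigned to an edge of $F$.

All edges of $F$ are heavy. Each has exactly $\ell$ assigned demands, since otherwise there would be an augmenting path.

**Lemma 4.** *The instance is a yes-instance if and only if all demands of $X$ can be served by choosing at most $\ell$ useful labels on each edge of $F$.*

**Proof.** The condition is necessary by Lemma 1, because only edges of $F$ serve demands of $X$. For sufficiency, note that every demand of $X_0\setminus X$ is assigned to a heavy edge outside $F$. Label each such edge with the times of its assigned demands, and give all non-heavy edges their useful labels. Lemma 1 then applies. ∎

**Lemma 5.** *The graph $F$ is a forest.*

**Proof.** Consider a cycle of length $L$ in $F$. For a token $x$, let $w$ minimize $D_{xw}$ on the cycle. No edge of the cycle serves $(x,w)$, so at most $L-1$ demands with token $x$ are assigned to edges of the cycle. Thus $L(n-k)\le n(L-1)$. By Lemma 3, we get $n\le kL<12k^3$, a contradiction. ∎

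A token $x$ is *regular* for $e\in F$ if $\{x\}$ is a block of $e$ and a demand with token $x$ is assigned to $e$. Fewer than $3k$ tokens are not regular for $e$.

If $x$ is regular for $e=vw$ and the assigned demand is $(x,w)$, then
$$A_v(D_{xw})=A_w(D_{xw})\cup\{x\}. \tag{4}$$
Indeed, by (1), any other token $z$ in one of these two sets has $t_e(z)\le D_{xw}$. The inequality is strict because $x$ is alone in its block, so $z$ lies in both sets.

**Lemma 6.** *If $c$ has degree at least three in $F$, then at most $18k$ demands at $c$ share their time with another demand at $c$.*

**Proof.** Fix three edges of $F$ at $c$. Suppose that $x\neq y$ are regular for all three and that $D_{xc}=D_{yc}$. One of the three edges, say $cu$, is assigned neither $(x,c)$ nor $(y,c)$. It is therefore assigned $(x,u)$ and $(y,u)$. Now $y\in A_c(D_{xu})$, so (4) gives $D_{yu}<D_{xu}$. The reverse inequality follows by symmetry, a contradiction.

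Hence, among the demands at $c$ with a given time, at most one has a token that is regular for all three edges. At most $9k$ tokens are not regular for all three, which gives the bound. ∎

The next lemma is the key step. Its idea is that two branches leaving a vertex receive almost the same tokens in almost the same order. One branch can therefore serve the other, which creates a cycle in $F$.

**Lemma 7.** *Every vertex has at most four neighbors in $F$ that are not leaves of $F$.*

**Proof.** Suppose that $F$ contains paths $c,u_i,u_i'$ for $i\in[5]$, with distinct $u_i$. Let $O_i$ be the set of tokens $x$ that are regular for both $cu_i$ and $u_iu_i'$ and for which $(x,u_i)$ is assigned to $cu_i$. If $x\notin O_i$ is regular for both edges, then $(x,c)$ is assigned to $cu_i$, which happens for at most one $i$. Therefore
$$\sum_{i=1}^5(n-|O_i|)\le n+30k. \tag{5}$$

For $x\in O_i$, the demand assigned to $u_iu_i'$ must be $(x,u_i')$. Thus $D_{xc}<D_{xu_i}<D_{xu_i'}$. Define
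$$K(x)=B_c(D_{xc}),\qquad P_i(x)=A_c(D_{xu_i}),\qquad P_i'(x)=A_{u_i}(D_{xu_i'}).$$
By compatibility,
$$K(x)\subseteq P_i(x)\subseteq B_{u_i}(D_{xu_i})\subseteq P_i'(x).$$
Call $x$ *good for $i$* if these four sets are equal.

We show that most tokens of $O_i$ are good. By regularity, the values $D_{xu_i}$ for $x\in O_i$ are distinct. Let $x,y\in O_i$ with $D_{xu_i}<D_{yu_i}$. Then $x\in A_{u_i}(D_{yu_i'})$, and (4) gives $D_{xu_i'}<D_{yu_i'}$. Applying (4) again shows that $y\notin P_i'(x)$, and hence that $y\notin P_i(x)$. In other words, $D_{xu_i'}\le D_{yu_i}$ and $D_{xu_i}\le D_{yc}$. It follows that
$$P_i(x)\subseteq K(y)\setminus\{y\},\qquad P_i'(x)\subseteq A_{u_i}(D_{yu_i})=P_i(y)\setminus\{y\}.$$

Listing $O_i$ as $x_1,x_2,\dots$ by increasing $D_{xu_i}$, we obtain two chains of nonempty subsets of $V$:
$$K(x_1)\subseteq P_i(x_1)\subsetneq K(x_2)\subseteq P_i(x_2)\subsetneq\cdots,$$
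$$P_i(x_1)\subseteq P_i'(x_1)\subsetneq P_i(x_2)\subseteq P_i'(x_2)\subsetneq\cdots.$$
In each chain, at most $n-|O_i|$ of the inclusions written $\subseteq$ can be strict. So at least $n-3(n-|O_i|)$ tokens are good for $i$. By (5), these numbers sum to at least $2n-90k>n$. Hence some token $x$ is good for two indices $i\ne j$.

Assume that $\tau:=D_{xu_i'}\le D_{xu_j'}$. We find $z\in\{c,u_j\}$ with $A_z(\tau)=K(x)$.

- If $\tau\le D_{xu_j}$, then $P_i(x)\subseteq A_c(\tau)\subseteq P_j(x)$, and we take $z=c$.
- Otherwise, $B_{u_j}(D_{xu_j})\subseteq A_{u_j}(\tau)\subseteq P_j'(x)$, and we take $z=u_j$.

In both cases, (4) yields $A_z(\tau)=P_i'(x)=A_{u_i'}(\tau)\cup\{x\}$. Thus $(zu_i',\tau)$ is compatible and serves $(x,u_i')$. This demand is in $X$, so $zu_i'\in F$. This edge closes a cycle, contradicting Lemma 5. ∎

**Proof of Theorem 1.** We solve the problem of Lemma 4. Call an edge of $F$ *pendant* if it joins a leaf to a vertex of degree at least three, and call it a *link* otherwise. By Lemma 7, each vertex is incident with at most four links.

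The demands of $X$ at the leaf of a pendant edge can be served only by that edge. We put their times on the edge and reduce its budget $\ell$ accordingly, rejecting if the budget becomes negative. These leaves need no further attention.

A useful label of a link is *multiple* if it serves more than one demand. By (2), a link has fewer than $k$ multiple labels. Every other useful label serves exactly one demand. A *state* of a link $vw$ consists of a set $S$ of multiple labels to be used and two budgets $b_v,b_w$ with $|S|+b_v+b_w\le\ell$. The budgets are for the non-multiple labels serving demands at $v$ and at $w$, respectively. A link has at most $2^kn^2$ states.

Once the states are fixed, the problem splits into independent local problems. At a vertex $c$, each incident edge $e$ has a budget $b_e$, with which we must serve the remaining demands of $X$ at $c$. On links, only non-multiple labels are available.

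To solve the local problem, let $Y$ be the set of remaining demands at $c$ that share their time with another demand at $c$, if $c$ has degree at least three. Let $Y=\emptyset$ otherwise. Then $|Y|\le18k$ by Lemma 6. Among the remaining demands at $c$, each available label serves either a subset of $Y$ or a single demand outside $Y$.

At most $18k$ labels are needed for $Y$. We enumerate the numbers $a_e\le b_e$ of labels that the incident edges spend on $Y$. By Lemma 2, there are at most $\binom{19k}{k}\le 2^{19k}$ choices. For each choice, we perform two tests:

- Whether $Y$ can be served with the budgets $a_e$. We scan the labels edge by edge, storing the subset of $Y$ served so far and the number of labels used on the current edge.
- Whether the other demands can be served with the budgets $b_e-a_e$. This is a maximum flow problem.

The local problem thus takes $2^{O(k)}n^{O(1)}$ time.

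Finally, root the trees of $F$ and process them bottom-up. For each link, record the states that extend to a solution below it. At each vertex, this requires solving the local problem for at most $(2^kn^2)^4$ combinations of states. Backtracking and Lemma 4 give a realization. ∎

### 3.2 Limits of polynomial-time algorithms

The next reduction extends the hardness for one label per edge [7, Theorem 6] to almost the whole range of $\ell$.

**Theorem 2.** *Let $\varphi$ be a CNF formula with $N$ variables and $M$ clauses, and let $n,\ell\ge1$ satisfy $n-\ell\ge3N+M+3$. In $n^{O(1)}$ time, one can construct an $n\times n$ matrix that has a realization with at most $\ell$ labels per edge if and only if $\varphi$ is satisfiable.*

**Proof.** We may assume that there is a clause and that no clause is empty. Let $L$ be the set of $2N$ literals, $C$ the set of clauses, and $Q$ the set of $N$ pairs of complementary literals. The formula is satisfiable if and only if there are disjoint sets $L_2,L_4\subseteq L$ such that $L_2$ meets every clause and $L_4$ meets every pair in $Q$.

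**Construction.** The vertices are the elements of $L$, $C$ and $Q$, the vertices $c,a,a',z_1,\dots,z_\ell$, and enough isolated vertices to reach $n$. Let $D$ be the foremost matrix of the following temporal graph $\mathcal H$, where $y$ ranges over $L$ and $i$ over $[\ell-1]$.

| Time | Edges |
|---|---|
| $1$ | $ca$; all pairs in $L$; $yp$ for $y\in p\in C$ |
| $2$ | $cy$ and $ay$ |
| $3$ | $ca'$; $yq$ for $y\in q\in Q$ |
| $4$ | $cy$ and $a'y$ |
| $2i+3$ | $cz_i$; $z_jz_{i+1}$ for all $j\le i$ |
| $2i+4$ | $cy$ |

Each edge $cy$ has $\ell+1$ labels. Every other edge has at most one.

**Intuition.** The tokens $z_i$ force $\ell-1$ labels on every edge $cy$. The one remaining label, 2 or 4, encodes the truth value of $y$.

**Correctness.** ($\Rightarrow$) Consider a realization with at most $\ell$ labels per edge. The demand $(z_i,y)$ has time $2i+4$. Before that time, only $c$ and $z_1,\dots,z_{i+1}$ know $z_i$. The vertices $z_1,\dots,z_{i+1}$ also know $z_{i+1}$, which is not in $B_y(2i+4)$. So $c$ is the only server, and $cy$ carries the label $2i+4$ for every $i\in[\ell-1]$. Consequently, the sets $L_t=\{y:cy\text{ has label }t\}$ for $t\in\{2,4\}$ are disjoint.

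For $p\in C$, the demand $(p,c)$ has time 2. Only $p$ and its literals know $p$ before then. The vertex $p$ never learns $c$, so it is not a server. Hence $L_2$ meets $p$.

For $q\in Q$, the demand $(q,c)$ has time 4. Only $q$ and its literals know $q$ before then. The vertex $q$ never learns $a'\in A_c(4)$, so it is not a server. Hence $L_4$ meets $q$.

($\Leftarrow$) Given $L_2$ and $L_4$, delete from $\mathcal H$ the label $t\in\{2,4\}$ of $cy$ whenever $y\notin L_t$. At most $\ell$ labels remain on each edge. We check that all demands are still served.

Since $A_a(2)=A_c(2)$ and $A_{a'}(4)=A_c(4)$, the vertices $a$ and $a'$ serve every demand that $c$ served at these times. At time 2, the vertex $c$ learns $L\cup C$. Each literal knows $L$ and its own clauses before then, so $L_2$ provides the servers. At time 4, the vertex $c$ learns $Q$, and $L_4$ provides the servers. By Lemma 1, the resulting graph realizes $D$. ∎

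**Corollary 1.** *Let $\ell(n)\ge1$ be computable in time polynomial in $n$, and let $k(n)=n-\ell(n)$. Consider Bounded Foremost-path TGR with $\ell=\ell(n)$.*

1. *If $k(n)\le O(\log n)$, it is solvable in polynomial time.*
2. *If $k(n)\le n^{o(1)}$, it is solvable in $2^{n^{o(1)}}$ time.*
3. *If $k(n)\ge n^\varepsilon$ for some fixed $\varepsilon>0$ and all large $n$, it is NP-complete. This includes $\ell=\lceil n/2\rceil$ and every constant $\ell$.*
4. *If $k(n)\ge(\log_2n)^\gamma$ for some fixed $\gamma>1$ and all large $n$, a polynomial algorithm would solve SAT in $2^{O((N+M)^{1/\gamma})}$ time.*

**Proof.** The first two items follow from Theorem 1. For the last two, apply Theorem 2 with $n=\lceil s^{1/\varepsilon}\rceil$ and $n=2^{\lceil s^{1/\gamma}\rceil}$, respectively, where $s=3N+M+3$. A choice of one server per demand certifies membership in NP. ∎

## 4 Faster algorithms

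We now drop the bound on the number of labels per edge.

### 4.1 Strict foremost paths

**Theorem 3.** *Foremost-path TGR can be solved with high probability in $n^3/2^{\Omega(\sqrt{\log n})}$ time and $\widetilde O(n^2)$ space. For a realizable instance, a realization with at most $n^2$ labels is computed within the same bounds.*

By Lemma 1, it suffices to find one server for each demand. This depends only on comparisons between entries. We therefore replace the positive finite entries by their ranks, so that all times lie in $[n^2]$.

Define $s_v^\tau\in\{0,1,*\}^V$ by letting $s_v^\tau(x)$ be $1$, $*$ or $0$ when $D_{xv}$ is less than, equal to, or greater than $\tau$, respectively. Two strings *match* if no position holds $0$ in one and $1$ in the other. Thus $v$ is a server for a demand $(x,w)$ of time $\tau$ exactly when $s_v^\tau$ and $s_w^\tau$ match and $s_v^\tau(x)=1$.

The *weight* of $v$ at time $\tau$ is the number of stars in $s_v^\tau$. A pair $(v,\tau)$ of positive weight is an *event*. The weights of all events sum to at most $n^2$. We handle large weights by matrix multiplication and small weights by Orthogonal Vectors.

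#### Sketches

We shorten the strings by standard parity hashing. For an integer $d$, let $R=\lceil10\log_2n\rceil$ and choose independent uniformly random maps $h_1,\dots,h_R:V\to[4d]$. The $4dR$ sets $h_r^{-1}(j)$ are the *buckets*. The *$d$-sketch* of a string has one symbol per bucket. This symbol is $*$ if the bucket contains a star, and is the parity of its number of ones otherwise.

Let $(x,w)$ be a demand of time $\tau$. Suppose that, under $h_r$, the bucket $\beta$ of $x$ contains no other star of $s_w^\tau$. The $r$-th *probe* of the demand is then $(\beta,b)$, where $b$ is one plus the number of ones of $s_w^\tau$ in $\beta$, modulo 2. A sketch *passes* this probe if its symbol at $\beta$ is $b$.

**Lemma 8.** *With probability $1-O(n^{-6})$, the following holds for all $\tau$ and all $v,w$ of weight at most $d$ at time $\tau$. Their strings match if and only if their $d$-sketches match. If they match, then $v$ is a server for a demand $(x,w)$ of time $\tau$ if and only if the sketch of $v$ passes one of its probes.*

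**Proof.** Matching strings have matching sketches. Suppose that the strings conflict at position $z$, and fix $h_r$ outside $z$. At least $2d$ of its buckets contain no star of either string. If one of these contains an odd number of conflicts other than $z$, the sketches conflict unless $z$ lands in it. Otherwise, they conflict whenever $z$ lands in one of these buckets. So each $h_r$ reveals a conflict with probability at least $1/2$.

Now suppose that the strings match. If a probe is passed, the strings agree on its bucket outside $x$, and the parity forces $s_v^\tau(x)=1$. Conversely, let $s_v^\tau(x)=1$. For each $r$, with probability at least $1/2$, the bucket of $x$ contains no other star of either string. The $r$-th probe then exists and is passed.

A union bound over $O(n^4)$ failures, each of probability at most $2^{-R}$, finishes the proof. ∎

Each position of a string changes at most twice as $\tau$ grows. By keeping two counters per vertex and bucket, a sweep over time maintains all sketches and computes all probes with $O(n^2R)$ updates.

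**Lemma 9.** *Let $2\le q\le n^{1/4}$. In $\widetilde O(n^3/q^{0.19})$ time and $\widetilde O(n^2)$ space, one can find, with high probability, a server for every demand $(x,w)$ that has a server $v$ such that $v$ or $w$ has weight greater than $q$ at time $D_{xw}$.*

**Proof.** For $d=2q,4q,\dots$, up to the first value at least $n$, we treat the pairs whose larger weight lies in $(d/2,d]$. Call an event *big* if its weight lies in this interval. There are at most $2n^2/d$ big events. Sort them by time and cut them into $O(n^2/(dq))$ *batches* of $q$ events, the last of which may be smaller.

Let $M^\tau$ be the $n\times8dR$ zero-one matrix whose entry $(v,(\beta,b))$ says whether the sketch of $s_v^\tau$ has bit $b$ at bucket $\beta$. Cut it into $O(ndR/q^2)$ tiles of size $q\times q$.

Suppose that each big event $(w,\tau)$ has a vector to be multiplied by $M^\tau$, on the left or on the right. We do this batch by batch and tile by tile. If a tile is constant during the time span of the batch, one $q\times q$ product handles the whole batch in $O(q^{2.81})$ time [14]. Otherwise, we replay the changes of the tile and multiply naively in $O(q^3)$ time. Each of the $O(n^2R)$ changes spoils at most one pair of a batch and a tile. Since $q\le n^{1/4}$, the total time is
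$$O\!\left(\frac{n^2}{dq}\cdot\frac{ndR}{q^2}\cdot q^{2.81}+n^2Rq^3\right)=\widetilde O(n^3/q^{0.19}).$$
Each batch is processed in three steps, whose correctness follows from Lemma 8.

*Compatibility.* For each event $(w,\tau)$ of the batch, multiply $M^\tau$ by the vector marking the bits opposite to those in the sketch of $w$. This counts the conflicts between sketches. We obtain the set $\Gamma(w,\tau)$ of vertices of weight at most $d$ whose strings match $s_w^\tau$.

*Demands of big events.* Multiply the indicator vector of $\Gamma(w,\tau)$ by $M^\tau$. For each column, remember one tile with a nonzero contribution, if there is one. A demand at $w$ of time $\tau$ has a server in $\Gamma(w,\tau)$ exactly when the column of one of its probes is nonzero. We then find a server among the $q$ rows of the remembered tile in $O(q)$ time.

*Big events as servers.* Suppose first that all events of the batch have the same time $\tau$. Multiply the $n\times q$ incidence matrix of their sets $\Gamma(w,\tau)$ by their $q$ rows of $M^\tau$. This takes $O(ndR/q^2)$ products of $q\times q$ matrices. At most $nd$ demands of time $\tau$ belong to vertices of weight at most $d$. Looking up their probes in the product tells us which of them have a server in the batch. For each such demand that has no server yet, we find one in $O(q)$ time.

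If the batch contains several times, we take each demand having one of these times and test it directly against the events of the batch with the same time. Given $\Gamma$, this takes $O(q)$ time per demand. Each time occurs in at most two such batches, so these tests cost $O(n^2q)$ in total.

Only the current matrix and the data of one batch are needed at any moment, which gives the space bound. ∎

Two zero-one vectors are *orthogonal* if they have no common 1.

**Lemma 10.** *Let $q\le n^{1/4}$. In $\widetilde O(n^2q)$ time, one can generate, one after the other, $O(n)$ pairs $(\mathcal A_i,\mathcal B_i)$ of lists of $\widetilde O(n)$ vectors of dimension $O(q\log n)$ with the following property, which holds with high probability. The vectors in the lists $\mathcal A_i$ correspond to the demands of events of weight at most $q$. Such a vector has an orthogonal vector in $\mathcal B_i$ if and only if its demand has a server of weight at most $q$, and any orthogonal vector identifies such a server.*

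**Proof.** Sort all demands by time and cut them into groups of at most $n$, all but the last of size $n$. Consider a group whose times span the interval $I$. For each vertex $v$, cut $I$ into maximal intervals on which $s_v^\tau$ is constant. This gives $O(n)$ intervals altogether, because every event strictly inside $I$ has a demand in the group, and at most $2n$ events lie at the ends of $I$.

Discard the intervals of weight greater than $q$, and split each remaining one into $O(\log n)$ dyadic intervals. For every resulting interval $J$ of a vertex $v$ and every $r\in[R]$, create an object $(v,J,r)$.

We use $q$-sketches. By Lemma 8, a demand $(x,w)$ of time $\tau$ and weight at most $q$ has a server of weight at most $q$ if and only if some object satisfies three conditions: $\tau\in J$; the sketches of $v$ and $w$ match; and the $r$-th probe exists and is passed by $v$.

We introduce one coordinate for each possible violation of these conditions. In the table, a demand or an object has a 1 in the coordinate when it has the listed property.

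| Coordinate | Demand | Object $(v,J,r)$ |
|---|---|---|
| position $j$, bit $b$ | bit $j$ of $\tau$ is $b$ | $J$ fixes bit $j$ to $1-b$ |
| bucket $\beta$, bit $b$ | the sketch of $w$ has $b$ at $\beta$ | the sketch of $v$ has $1-b$ at $\beta$ |
| bucket $\beta$, bit $b$ (second copy) | $(\beta,b)$ is a probe | $\beta$ is a bucket of $h_r$ and $v$ does not pass $(\beta,b)$ |
| $r'\in[R]$ | there is no $r'$-th probe | $r=r'$ |

There are $O(q\log n)$ coordinates, and orthogonality is equivalent to the three conditions. ∎

**Proof of Theorem 3.** Abboud, Williams and Yu [2] give a Monte Carlo algorithm that detects an orthogonal pair between two sets of $m$ vectors of dimension $c(m)\log m$ in $m^{2-1/O(\log c(m))}$ time. Choose $q=\lceil2^{\delta\sqrt{\log n}}\rceil$ for a small constant $\delta>0$, and $m=\lceil\sqrt n\rceil$. In dimension $O(q\log n)$, one call then takes $n/2^{\Omega(\sqrt{\log n})}$ time, including the repetitions that make its error polynomially small.

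Apply Lemmas 9 and 10. To find a partner for every vector of $\mathcal A_i$ that has one, we use the self-reduction of Vassilevska Williams and Williams [15]. Split both lists into parts of size $m$. For each of the $\widetilde O(n)$ pairs of parts, repeat the following as long as it contains an orthogonal pair: locate one by halving, record it, and delete its vector from $\mathcal A_i$. This uses $\widetilde O(n)$ calls for each $i$, and hence $n^3/2^{\Omega(\sqrt{\log n})}$ time overall.

We have now found a server for every demand that has one. If some demand has none, we reject. Otherwise, we output one serving temporal edge per demand, which is a realization by Lemma 1. ∎

### 4.2 Limits of subcubic algorithms

The following problem captures the obstacle to a polynomial improvement.

> **Batched $\forall\exists$-OV**
> **Input:** $N$ pairs $(\mathcal A_i,\mathcal B_i)$ of sets of at most $N$ vectors in $\{0,1\}^d$.
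> **Question:** For every $i$, is every $a\in\mathcal A_i$ orthogonal to some $b\in\mathcal B_i$?

**Theorem 4.** *For bounded-error randomized algorithms, Foremost-path TGR can be solved in $O(n^{3-\varepsilon})$ time for some $\varepsilon>0$ if and only if Batched $\forall\exists$-OV can be solved in $N^{3-\varepsilon'}d^{O(1)}$ time for some $\varepsilon'>0$.*

**Proof.** Suppose that Batched $\forall\exists$-OV can be solved in $O(N^{3-\varepsilon'}d^c)$ time, where $c\ge1$. Take $q=\lfloor n^\delta\rfloor$ with $\delta=\min(1/4,\varepsilon'/(2c))$, and apply Lemma 9. Reject if a demand of an event of weight greater than $q$ is left without a server. Otherwise, apply Lemma 10, delete the vectors of the demands that already have a server, and solve the resulting batched instance. The total time is $\widetilde O(n^{3-0.19\delta}+n^{3-\varepsilon'/2})$.

For the converse, we reduce Batched $\forall\exists$-OV to an instance with $n=O(Nd)$ in $O(n^2)$ time. After handling empty sets and repeating vectors, we may write $\mathcal A_i=\{a_{i1},\dots,a_{iN}\}$ and $\mathcal B_i=\{b_{i1},\dots,b_{iN}\}$.

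**Construction.** Let $U_0=\{v_1,\dots,v_N,w_1,\dots,w_N\}$. For $i\in[N]$, obtain $U_i$ from $U_{i-1}$ by adding new vertices $y_i,y_i',z_{i1},\dots,z_{id}$. The temporal graph $\mathcal H$ has a clique on $U_0$ at time 1, and the following edges for each $i\in[N]$, where $j$ ranges over $[N]$.

| Time | Edges |
|---|---|
| $3i-1$ | $y_iy_i'$; $v_jy_i$; $v_jz_{it}$ if $b_{ij}[t]=1$ |
| $3i$ | $w_jz_{it}$ if $a_{ij}[t]=0$ |
| $3i+1$ | all pairs in $U_i$ |

Obtain $D$ from the foremost matrix of $\mathcal H$ by lowering every entry $(y_i,w_j)$ from $3i+1$ to $3i$. After time $3i+1$, each vertex of $U_i$ knows exactly $U_i$. The entries of $D$ can thus be written down directly. In particular,
$$A_{w_j}(3i)=U_{i-1},$$
$$B_{w_j}(3i)=U_{i-1}\cup\{y_i\}\cup\{z_{it}:a_{ij}[t]=0\},$$
$$A_{v_{j'}}(3i)=U_{i-1}\cup\{y_i\}\cup\{z_{it}:b_{ij'}[t]=1\}.$$

**Correctness.** Before time $3i$, the token $y_i$ is known only to $y_i$, $y_i'$ and the vertices $v_{j'}$. The first two know $y_i'\notin B_{w_j}(3i)$, so they are not servers for $(y_i,w_j)$. The vertex $v_{j'}$ is a server exactly when $a_{ij}$ and $b_{ij'}$ are orthogonal. So if $D$ is realizable, the batched instance is a yes-instance.

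Conversely, for each $a_{ij}$ choose an orthogonal $b_{ij'}$ and add $(w_jv_{j'},3i)$ to $\mathcal H$. Through this edge, $v_{j'}$ learns nothing, and the only additional token that $w_j$ learns is $y_i$. The clique at time $3i+1$ removes any effect on later times. The resulting graph realizes $D$. ∎

**Remark.** The $\forall\forall\exists$-OV problem [5] takes three sets of $N$ vectors and asks whether for all $a$ in the first and $b$ in the second there is $c$ in the third with $\sum_ta[t]b[t]c[t]=0$. It is a special case of the batched problem, with one pair of sets for each $a$. An $O(n^{3-\varepsilon})$ algorithm for Foremost-path TGR would therefore solve it in $N^{3-\varepsilon}d^{O(1)}$ time, which [5] hypothesizes to be impossible. In the other direction, a single pair $(\mathcal A_i,\mathcal B_i)$ is the Hitting Set problem of [1], up to negating the answer. An $N^{2-\varepsilon}d^{O(1)}$ algorithm for that problem would make Foremost-path TGR truly subcubic.

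### 4.3 Non-strict foremost paths

For non-strict paths, the obstacle above disappears.

**Theorem 5.** *NS-Foremost-path TGR can be solved deterministically in $O(n^2\log n)$ time and $O(n^2)$ space. For a realizable instance, a realization with at most $\binom n2$ labels is computed within the same bounds. For every $n$, some realizable matrix requires $\binom n2$ labels.*

The bound on the labels uses a theorem of Brouwer, Draisma and Frenk [6]. Suppose that $n$ parties each start with their own token, and that in a *call* two parties exchange everything they know. A call is *informative* if at least one of the two learns something. Their theorem states that a sequence of informative calls has length at most $\binom n2$.

**Proof.** A temporal graph is a non-strict realization of $D$ exactly when each $B_w(\tau)$ is the union of the sets $A_v(\tau)$ over the connected component of $w$ at time $\tau$.

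For each $\tau$, partition the vertices into *classes* with equal sets $B_v(\tau)$. Every component of a realization lies within a class. So a class $U$ with common set $S$ must satisfy
$$\bigcup_{v\in U}A_v(\tau)=S. \tag{6}$$
Let $W\subseteq U$ consist of the vertices that learn something at time $\tau$. Classes with $W=\emptyset$ need no edges. For the other classes, we proceed as follows.

- If $W\ne U$, a vertex of $U\setminus W$ already knows $S$. We join it to all of $W$ at time $\tau$.
- If $W=U$, then (6) fails exactly when some token is new to every member of $U$. We reject in that case. Otherwise, we put a spanning star on $U$ at time $\tau$.

If we never reject, the resulting graph realizes $D$.

*Complexity.* We first give integer names to the $O(n^2)$ sets $B_v(\tau)$ such that two sets have the same name exactly when they are equal. We use the doubling technique of Karp, Miller and Rosenberg [11] on a balanced binary tree whose leaves are the tokens.

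For a tree node with token set $I$ and a vertex $v$, the sets $B_v(\tau)\cap I$ form a chain of at most $|I|+1$ sets. Merging the chains of the two children by time describes each set by a pair of names. Radix sorting these pairs gives the new names. Each level takes $O(n^2)$ time and space, and only two levels are stored.

We then sort the demands and sweep over time, keeping for each name a doubly linked list of the vertices that currently hold that set. At time $\tau$, we remove the vertices that learn something and group them by their new names. This gives the sets $W$. We have $W\ne U$ exactly when the list of the new name is nonempty. If $W=U$, we test (6) by counting the occurrences of each new token. Finally, we insert the removed vertices into their new lists. The work at time $\tau$ is linear in the number of demands of that time.

*Number of labels.* We simulate the construction, class by class, with informative calls. If $W\ne U$, the center calls each member of $W$, which gives $|W|$ informative calls.

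If $W=U$, nobody in $U$ initially knows all of $S$. Make informative calls within $U$ until somebody does, which is possible by (6). At that moment exactly two members know $S$, and one of them calls the other $|U|-2$ members. This gives at least $|U|-1$ informative calls.

In both cases, the calls produce the same knowledge as the added temporal edges and are at least as numerous. By [6], there are at most $\binom n2$ labels.

*Tightness.* We use the star of [7, Proposition 1]. For $v\geq2$, the edge $\{1,v\}$ has the labels $nv$ and $nu+v$ for all $u$ with $v<u\le n$. Its foremost matrix has $D_{1v}=nv$ and $D_{uv}=nu+v$ for $u>v\ge2$. These $\binom n2$ values are distinct, and each must occur as a label in every realization. ∎

## 5 Conclusion

We have determined how many labels per edge make Foremost-path TGR NP-hard, and we have improved the running time for both kinds of paths. The following questions remain open.

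- Corollary 1 does not decide polynomial solvability for $k$ between $\omega(\log n)$ and $n^{o(1)}$. Can the dependence on $k$ in Theorem 1 be reduced to $2^{o(k)}$?
- Theorem 4 is an equivalence and gives no unconditional lower bound. Is Batched $\forall\exists$-OV truly subcubic? Can Theorem 3 be derandomized?
- How many labels can a strict realization require in total? The bound $\binom n2$ fails already for $n=3$: the foremost matrix of a path whose two edges have labels $\{1,2\}$ and $\{1,3\}$ requires four.
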